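\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.75cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{propx}[thmx]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bg}{\bar g}
\newcommand{\bx}{\bar x}
\newcommand{\hh}{\hat h}
\newcommand{\ox}{\overline X}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\mh}{\mathbb H}
\newcommand{\mr}{\mathbb R}
\newcommand{\ms}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\II}{\mathrm{II}}

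\begin{document}
\title[Prescribed fractional scalar curvature]{Prescribed fractional scalar curvature on conformal infinities: a positive mass theorem and sharp existence criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X^{n+1},g^+)$ be an asymptotically hyperbolic manifold with positive fractional Yamabe constant, where $n\ge2$ and $\ga\in(0,1)$. If $\mathrm{Ric}\ge-n$ and $X$ is not the hyperbolic space, we show that every smooth function which is flat of order greater than $n-2\ga$ at a positive global maximum is a fractional scalar curvature. We also prove the fractional positive mass conjecture of Kim, Musso and Wei. At non-umbilic points, with no Ricci bound, we extend Kim's existence theorem to all $n>2+2\ga$ and identify its optimal constant. Finally, for minimizers, the order $n-2\ga$ cannot be lowered, and if $\ga>\frac12$ the Ricci bound cannot be replaced by constant scalar curvature.
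\end{abstract}
\maketitle

\section{Introduction}
This paper looks for sharp conditions under which a function on a conformal infinity is the fractional scalar curvature of an energy-minimizing metric. It also settles the positive mass conjecture attached to this problem.

\medskip
Let $\ox$ be a compact connected manifold of dimension $n+1\ge3$, with interior $X$ and boundary $M$. A metric $g^+$ on $X$ is \emph{asymptotically hyperbolic} if, for a defining function $\rho$ of $M$, the metric $\bg=\rho^2g^+$ is smooth on $\ox$ and $|d\rho|_{\bg}=1$ on $M$. It is \emph{Poincar\'e-Einstein} if also $\mathrm{Ric}[g^+]=-ng^+$. The conformal class of $\hh=\bg|_M$ is the \emph{conformal infinity}. Given a representative $\hh$, we always choose $\rho$ so that
\[\bg=d\rho^2+h_\rho,\quad h_0=\hh\qquad\text{on a collar }\{\rho\le\rho_0\}=M\times[0,\rho_0].\]
We write $\II$ and $H$ for the second fundamental form and the mean curvature of $M$ in $(\ox,\bg)$. Throughout, $\ga\in(0,1)$, and $H=0$ is assumed if $\ga\ge\frac12$.

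Let $P^\ga_{\hh}$ be the fractional conformal Laplacian \cite{GZ,CG}. A smooth function $f$ is the fractional scalar curvature of $u^{4/(n-2\ga)}\hh$ exactly when
\begin{equation}\label{eq-main}
P^\ga_{\hh}u=fu^{\frac{n+2\ga}{n-2\ga}},\qquad u>0\quad\text{on }M.
\end{equation}
We say that \eqref{eq-main} has a \emph{minimizing solution} if
\[\inf\left\{\int_MuP^\ga_{\hh}u\,dv_{\hh}:\ u\in H^\ga(M),\ \int_Mf|u|^{\frac{2n}{n-2\ga}}dv_{\hh}=1\right\}\]
is attained. For $f=1$ this infimum is the fractional Yamabe constant $\Lambda^\ga(M,[\hh])$. We work in the positive case
\begin{equation}\label{eq-pos}
\lambda_1(-\Delta_{g^+})>\frac{n^2}4-\ga^2\qquad\text{and}\qquad\Lambda^\ga(M,[\hh])>0.
\end{equation}
A minimizer then yields a positive weak solution of \eqref{eq-main}, which is smooth if $H=0$ \cite{Kim}.

\medskip
For $\ga=1$, Escobar and Schoen \cite{ES} used the positive mass theorem to solve \eqref{eq-main} on locally conformally flat manifolds other than the sphere, when $f$ is sufficiently flat at a maximum point. Escobar \cite{Es} treated the analogous mean curvature problem. For the fractional problem on the sphere, see \cite{JLX}.

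The case $f=1$ was studied by Gonz\'alez and Qing \cite{GQ}, Gonz\'alez and Wang \cite{GW}, and Kim, Musso and Wei \cite{KMW}. Where local geometry gives no information, their method depends on the Green's function. Call $y\in M$ a \emph{flat point} if, near $y$, the metric $\hh$ is flat and $h_\rho=\hh+O(\rho^n)$. If $g^+$ is Poincar\'e-Einstein and either $M$ is locally conformally flat or $n=2$, every point is flat for a suitable $\hh$ \cite{FG}. At a flat point, the Green's function satisfies
\begin{equation}\label{eq-green}
G(x,y)=g_{n,\ga}\,d_{\bg}(x,y)^{-(n-2\ga)}+A+o(1)\qquad\text{as }x\to y,
\end{equation}
where $g_{n,\ga}|\bx|^{2\ga-n}$ is the fundamental solution of $(-\Delta)^\ga$. See Mayer and Ndiaye \cite{MN2} for sharp remainder estimates. Conjecture 1.6 of \cite{KMW} predicts, for these Poincar\'e-Einstein manifolds, that $A>0$ except on the ball. Mayer and Ndiaye \cite{MN} bypassed the conjecture for $f=1$ by a topological argument, which need not produce a minimizer. Almaraz, de Lima and Wang \cite{ALW} recently identified $A$ with an ADM-type mass, leaving its sign open. In another direction, a volume inequality of Wang and Zhou \cite{WZ} implies that $\Lambda^\ga(M,[\hh])<\Lambda^\ga(\ms^n)$ for Poincar\'e-Einstein manifolds other than $\mh^{n+1}$ whose conformal infinity has nonnegative classical Yamabe constant.

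For nonconstant $f$, the problem was introduced by Kim \cite{Kim}. We recall the two cases of his results that we improve.

\begin{thmx}[{Kim \cite[Theorems 1.2 and 1.6]{Kim}}]\label{thm-kim}
Assume \eqref{eq-pos}, and let $f\in C^\infty(M)$ have a positive global maximum at $y$. Then \eqref{eq-main} has a minimizing solution in each of the following cases.
\begin{enumerate}
\item[(B)] $n\ge4$, $\II(y)\ne0$, $-\Delta_{\hh}f(y)<c^1_{n,\ga}f(y)\|\II(y)\|^2$ with an explicit $c^1_{n,\ga}>0$, and
\begin{equation}\label{eq-decay}
R[g^+]+n(n+1)=o(\rho^2).
\end{equation}
\item[(E)] $g^+$ is Poincar\'e-Einstein, $M$ is locally conformally flat or $n=2$, $A>0$, and $f(y)-f(z)=o(d_{\hh}(y,z)^{n-2\ga})$.
\end{enumerate}
\end{thmx}

Among the questions left in \cite{Kim} are the sign of $A$, the optimality of $c^1_{n,\ga}$, and the non-umbilic case $n=3$, $\ga<\frac12$. We answer all three. Our first theorem removes both conformal flatness and the hypothesis $A>0$ from (E), and relaxes the Einstein equation to an inequality.

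\begin{thm}\label{thm-ric}
Assume \eqref{eq-pos} and $\mathrm{Ric}[g^+]\ge-ng^+$, and suppose that $(X,g^+)$ is not isometric to $\mh^{n+1}$. There is $c_*=c_*(g^+,\hh,\ga)>0$ with the following property. If $f\in C^\infty(M)$ has a positive global maximum at $y$ and
\begin{equation}\label{eq-flat}
\limsup_{z\to y}\frac{f(y)-f(z)}{d_{\hh}(y,z)^{n-2\ga}}<c_*f(y),
\end{equation}
then \eqref{eq-main} has a minimizing solution.
\end{thm}

\begin{cor}\label{cor}
Let $(X,g^+)\neq\mh^{n+1}$ be Poincar\'e-Einstein with $\lambda_1(-\Delta_{g^+})>\frac{n^2}4-\ga^2$.
\begin{enumerate}
\item The constant $\Lambda^\ga(M,[\hh])$ is smaller than $\Lambda^\ga(\ms^n)$ and is attained.
\item Let $\Lambda^\ga(M,[\hh])>0$, and let $n=2$, or $n=3$ and $\ga>\frac12$. Then $f\in C^\infty(M)$ is the fractional scalar curvature of a metric in $[\hh]$ if and only if $\max f>0$.
\end{enumerate}
\end{cor}

The second theorem is the positive mass theorem.

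\begin{thm}\label{thm-mass}
Assume \eqref{eq-pos}, $\mathrm{Ric}[g^+]\ge-ng^+$ and $H=0$. At every flat point we have $A\ge0$, with equality if and only if $(X,g^+)$ is isometric to $\mh^{n+1}$.
\end{thm}

\begin{rmk}
A Poincar\'e-Einstein manifold conformal to the ball is $\mh^{n+1}$, by the uniqueness theorem of Loewner and Nirenberg \cite{LN}. So Theorem \ref{thm-mass} gives both the sign and the rigidity in \cite[Conjecture 1.6]{KMW}, for all $n\ge2$ and $\ga\in(0,1)$.
\end{rmk}

The third theorem is the sharp form of (B). It uses no Ricci bound.

\begin{thm}\label{thm-nu}
Let $n>2+2\ga$. The constant $c^*_{n,\ga}$ defined in \eqref{eq-cstar} is positive, and $c^*_{n,\ga}>c^1_{n,\ga}$ if $n\ge4$. Whenever \eqref{eq-pos} and \eqref{eq-decay} hold and $\II(y)\ne0$, the following are true.
\begin{enumerate}
\item If $f\in C^\infty(M)$ has a positive global maximum at $y$ and $-\Delta_{\hh}f(y)<c^*_{n,\ga}f(y)\|\II(y)\|^2$, then \eqref{eq-main} has a minimizing solution.
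\item For each $c>c^*_{n,\ga}$ there is $f\in C^\infty(M)$ with $\max f=f(y)=1$ and $-\Delta_{\hh}f(y)=c\|\II(y)\|^2$ for which \eqref{eq-main} has no minimizing solution.
\end{enumerate}
\end{thm}

Taking $f=1$ solves the non-umbilic fractional Yamabe problem for $n=3$ and $\ga<\frac12$ under \eqref{eq-decay}. The end-point $n=2+2\ga$ is covered by \cite[Theorem 1.4]{Kim}.

One may ask whether Theorem \ref{thm-ric} holds with less flatness. By analogy with the classical positive mass theorem, one may also ask whether $R[g^+]\ge-n(n+1)$ suffices. Both answers are negative.

\begin{thm}\label{thm-non}
\textnormal{(1)} Assume \eqref{eq-pos} and $H=0$, and let $y$ be a flat point. For each integer $k$ with $2\le2k\le n-2\ga$, there is $f\in C^\infty(M)$ with $\max f=1$ and $1-f(z)=O(d_{\hh}(y,z)^{2k})$ for which \eqref{eq-main} has no minimizing solution.

\noindent\textnormal{(2)} For all $n\ge2$ and $\ga\in(\frac12,1)$, there is an asymptotically hyperbolic manifold, not diffeomorphic to $\mh^{n+1}$, which satisfies \eqref{eq-pos} and
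\[R[g^+]=-n(n+1),\qquad\Lambda^\ga(M,[\hh])=\Lambda^\ga(\ms^n),\]
and on which \eqref{eq-main} has no minimizing solution for any $f$, including $f=1$. Its conformal infinity is the round sphere.
\end{thm}

\begin{rmk}
The sharpness statements concern minimizers and do not exclude solutions of higher energy. We do not decide whether $R[g^+]\ge-n(n+1)$ suffices when $\ga\le\frac12$. Nor do we address the optimality of the constant in the umbilic case (D) of \cite[Theorem 1.2]{Kim}.
\end{rmk}

To prove Theorems \ref{thm-ric} and \ref{thm-mass}, we view the bubble as a radial function on $\mh^{n+1}$ and transplant it to $X$ using the distance from a point $o$. Transplantation is classical \cite{CY}, and this particular test function, with $o$ fixed, is due to Wang and Zhou \cite{WZ}, who built on \cite{DJ,LQS}. Our contribution is to keep the defect in the Laplacian comparison theorem and to send $o$ to the boundary. The defect converges to that of a Busemann function, which vanishes only on $\mh^{n+1}$ and bounds $A$ from below. For Theorem \ref{thm-nu} we minimize over all corrections of the bubble, in place of the explicit corrections of \cite{Ma,KMW,Kim}. Such linearized problems are familiar from blow-up analysis \cite{KMW2}.

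\medskip
Section \ref{sec-pre} collects the background. Theorems \ref{thm-ric}, \ref{thm-mass}, \ref{thm-nu} and \ref{thm-non} are proved in Sections \ref{sec-ric}, \ref{sec-mass}, \ref{sec-nu} and \ref{sec-non}, in this order. Appendix \ref{sec-app} contains the lower bounds for $c^*_{n,\ga}$.

\medskip\noindent\textbf{Notations.}

\smallskip\noindent- We put $a=\frac n2-\ga$, $s=\frac n2+\ga$, $m=1-2\ga$, $q=\frac na$ and $\kappa=2^{2\ga-1}\Gamma(\ga)/\Gamma(1-\ga)$.

\smallskip\noindent- Points of $\mr^{n+1}_+$ are written $x=(\bx,t)$. In a boundary chart, $t=\rho$.

\smallskip\noindent- $\chi_r(x)=\chi(|x|/r)$, where $0\le\chi\le1$ is smooth, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

\smallskip\noindent- The positive constants $c$ and $C$ may change at each occurrence.

\section{Preliminaries}\label{sec-pre}
\subsection{The extension problem and an existence criterion}
Let $\cH$ be the space of functions with $\int_X\rho^m(|\nabla U|_{\bg}^2+U^2)dv_{\bg}<\infty$. It contains $C^\infty(\ox)$ densely. Set
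\[I(U,V)=\int_X\big(\rho^m\langle\nabla U,\nabla V\rangle_{\bg}+EUV\big)dv_{\bg},\qquad E=\rho^{-1-s}(-\Delta_{g^+}-as)\rho^a,\]
and $I(U)=I(U,U)$. In the collar, $E=-a\rho^{m-1}\pa_\rho\log\sqrt{|h_\rho|}$. The form $I$ is bounded on $\cH$. If $V$ has compact support in $X$, then
\begin{equation}\label{eq-int}
I(U,V)=\int_X\big(\langle\nabla(\rho^aU),\nabla(\rho^aV)\rangle_{g^+}-as\,\rho^{2a}UV\big)dv_{g^+}.
\end{equation}
We always normalize $\max f=1$, and put
\[\Theta(f)=\inf\Big\{I(U):U\in\cH,\ \int_Mf|U|^qdv_{\hh}=1\Big\},\qquad\cS=\kappa^{-1}\Lambda^\ga(\ms^n).\]

\begin{propx}[{\cite[Sections 2.1, 3 and 5]{Kim}}]\label{prop-kim}
If $\lambda_1(-\Delta_{g^+})>as$, then $\int_MuP^\ga_{\hh}u$ is the minimum of $\kappa I(U)$ over all $U\in\cH$ with trace $u$. Under \eqref{eq-pos}, the following also hold.
\begin{enumerate}
\item $\sqrt{I}$ is an equivalent norm on $\cH$.
\item $\Theta(f)\le\cS$. If $\Theta(f)<\cS$, then $\Theta(f)$ is attained.
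\item Let $H=0$ and let $O\subset\ox$ be relatively open. Suppose that $Z\in\cH$ satisfies $I(Z,V)=\int\rho^mFV\,dv_{\bg}$ for all $V$ supported in $O$. Then, on compact subsets of $O$, a H\"older norm of $Z$ is bounded by $C(\|Z\|_{\cH}+\|F\|_{L^{(n+2)/2}(O;\rho^m)})$.
\item If $H=0$, a nonnegative minimizer $U$ is continuous on $\ox$ and $|\nabla U|_{\bg}\le C(1+\rho^{-m})$.
\end{enumerate}
\end{propx}
\noindent For $\ga=\frac12$ there is no weight, and (1), (3) and (4) are classical.

\subsection{Bubbles}
Let $\dot\cH$ be the completion of $C_c^\infty(\overline{\mr^{n+1}_+})$ under $\|V\|^2=\int t^m|\nabla V|^2dx$. The maps $V\mapsto V_{z,\ep}=\ep^{-a}V((\cdot-z)/\ep)$, with $z\in\mr^n$ and $\ep>0$, are isometries. Put
\[p_\ep(\bx)=\frac{\ep}{\ep^2+|\bx|^2},\qquad w=p_1^a,\qquad b=\frac{2^{2\ga}\Gamma(s)}{\kappa\Gamma(a)},\qquad\omega=\int_{\mr^n}w^q=2^{-n}|\ms^n|.\]
The bubble $W\in\dot\cH$ is the solution of $\mathrm{div}(t^m\nabla W)=0$ with trace $w$. It is well known \cite{Li,GQ} that
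\begin{equation}\label{eq-bubble}
(-\Delta)^\ga p_\ep^a=\kappa b\,p_\ep^s,\qquad-t^m\pa_tW|_{t=0}=bw^{q-1},\qquad\|W\|^2=b\omega=\cS\omega^{2/q}.
\end{equation}
The Kelvin invariance $W(x)=|x|^{-2a}W(x/|x|^2)$ gives
\begin{equation}\label{eq-tail}
\int_{|x|>R}t^m\big(|\nabla W|^2+|x|^{-2}W^2\big)dx\le CR^{-2a}.
\end{equation}

We shall use the stability inequality of Chen, Frank and Weth \cite{CFW},
\begin{equation}\label{eq-stab}
\|V\|^2-\cS\|V\|_{L^q(\mr^n)}^2\ge c\min_{\alpha\in\mr,\,z,\,\ep}\|V-\alpha W_{z,\ep}\|^2,
\end{equation}
and the spectral gap on which it rests:
\begin{equation}\label{eq-gap}
\cQ(\Psi):=\|\Psi\|^2-(q-1)b\int_{\mr^n}w^{q-2}\Psi^2\ge c\|\Psi\|^2\qquad\text{for }\Psi\in\cT^\perp.
\end{equation}
Here $\cT\subset\dot\cH$ is spanned by $W$ and the derivatives of $W_{z,\ep}$ in $(z,\ep)$ at $(0,1)$. In \cite{CFW} these facts concern traces. They pass to $\dot\cH$ because each element is the orthogonal sum of the extension of its trace and a function with zero trace.

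In the half-space model of $\mh^{n+1}$ we have $t^aW_{z,\ep}=\Phi(r)$, where $r$ is the distance from $(z,\ep)$ and $\Phi$ is the positive solution of
\[\Phi''+n\coth r\,\Phi'+as\,\Phi=0,\qquad\Phi'(0)=0,\qquad\lim_{r\to\infty}e^{ar}\Phi(r)=1.\]
Since $(\sinh^nr\,\Phi')'<0$, we have $\Phi'<0$ for $r>0$. The Frobenius expansion at infinity and \eqref{eq-bubble} give
\begin{equation}\label{eq-phi}
\Phi(r)=e^{-ar}\phi(e^{-r}),\qquad\phi(0)=1,\qquad\phi'(\tau)=-b\tau^{2\ga-1}+O(\tau).
\end{equation}

\subsection{Results on the distance function}
For $y\in M$ and small $\ep>0$, let $o=(y,\ep)$ be the corresponding point of the collar, and set
\[r=d_{g^+}(o,\cdot),\qquad\xi=r+\log\rho,\qquad d=\min\{d_{\hh}(y,\cdot),1\}.\]
Vertical segments in the collar are minimizing, so $r(y,\rho)=|\log(\rho/\ep)|$. Part (1) below is essentially in \cite{DJ,LQS}.

\begin{lemma}\label{lem-dist}
\textnormal{(1)} The function $\xi$ is Lipschitz on $(\ox,\bg)$ and $\pa_\rho\xi=O(\rho)$, with constants depending on $o$.

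\noindent\textnormal{(2)} On $M$ we have $e^{-\xi}\le C\ep/(\ep^2+d^2)$, with $C$ independent of $y$ and $\ep$.

\noindent\textnormal{(3)} If $y$ is a flat point, then in Euclidean coordinates centered at $y$,
\[e^{-\xi(z)}\le\big(1+C(\ep+|z|)^n\big)p_\ep(z)\qquad\text{for small }\ep+|z|.\]
\end{lemma}
\begin{proof}
(1) Write the momentum of a unit speed geodesic in the collar as $\zeta\,d\rho+\eta$, so that $\rho^2(\zeta^2+|\eta|_{h_\rho}^2)=1$. Hamilton's equations give
\[(\log\rho)'=\rho\zeta,\qquad(\log\rho)''=-\rho^2|\eta|^2(1+O(\rho)),\qquad(|\eta|^2)'=\rho'\,(\pa_\rho h_\rho^{ij})\eta_i\eta_j.\]
We take $\rho_0$ so small that $\log\rho$ is concave along such geodesics. Let $r$ be differentiable at a point $x$ with $\rho(x)<\ep$, and follow a minimizing geodesic from $o$ to $x$. After the last time at which $\rho=\ep$, the function $\rho$ decreases. The third equation then gives $|\eta|\le C/\ep$ at $x$. There $dr=\zeta\,d\rho+\eta$, so the tangential part of $d\xi$ is $\eta$, and
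\[\pa_\rho\xi=\rho^{-1}\big(1-\sqrt{1-\rho^2|\eta|^2}\big)=O(\rho).\]

(2) Choose $c\le\rho_0$ so that $cd$ is $1$-Lipschitz for every $h_\rho$. Put $Q=\ep^2+\rho^2+c^2d^2$ and $F=\log(Q/(\ep\rho))$. In the collar,
\[|\nabla F|_{g^+}^2\le(2\rho^2/Q-1)^2+4\rho^2c^2d^2/Q^2\le1,\qquad F(o)=\log2.\]
So a curve in the collar from $o$ to $x$ has length at least $F(x)-\log2$. A curve that leaves the collar has length at least $\log(\rho_0^2/(\ep\rho(x)))\ge F(x)-\log3$. Now let $\rho(x)\to0$.

(3) Let $R=2(\ep^2+|z|^2)^{1/2}$ and $\lambda=1+CR^n$. On the set $\{\rho^2+\lambda^{-2}|\bx|^2\le R^2\}$, the metric $g^+$ dominates the hyperbolic metric $\rho^{-2}(d\rho^2+\lambda^{-2}d\bx^2)$. As $\rho\to0$, a curve in this set from $o$ to $(z,\rho)$ therefore has length at least
\[\log\frac{\ep^2+\lambda^{-2}|z|^2}{\ep\rho}+o(1).\]
For a curve that leaves the set, add the hyperbolic distances from its end points to the bounding hemisphere. This gives the larger bound $\log\frac R\ep+\log\frac{R^2-|z|^2}{R\rho}+o(1)$. Hence $e^{-\xi(z)}\le\lambda^2p_\ep(z)$.
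\end{proof}

If $\mathrm{Ric}[g^+]\ge-ng^+$, the Laplacian comparison theorem says that the distribution
\[\mu_o=n\coth r\,dv_{g^+}-\Delta_{g^+}r\]
is a nonnegative Radon measure on $X$. The next proof uses a standard splitting argument; compare \cite{LW}.

\begin{lemma}\label{lem-rig}
Assume $\mathrm{Ric}[g^+]\ge-ng^+$, and let $o_j=(y_j,\ep_j)$ with $\ep_j\to0$. Along a subsequence, $r_j+\log\ep_j$ converges locally uniformly to a function $\beta$, and $\mu_{o_j}$ converges vaguely to $\mu_\infty=n\,dv_{g^+}-\Delta_{g^+}\beta\ge0$. If $\mu_\infty=0$, then $X$ is isometric to $\mh^{n+1}$.
\end{lemma}
\begin{proof}
The functions $r_j+\log\ep_j$ are $1$-Lipschitz and equal $\log\rho_0$ at $(y_j,\rho_0)$. This gives the convergence statements.

If $\mu_\infty=0$, then $\beta$ is smooth and $\Delta\beta=n$. From each point, a limit of segments to $o_j$ is a ray along which $\beta$ decreases at unit rate. So $|\nabla\beta|=1$. Bochner's formula gives $|\nabla^2\beta|^2\le n$. Since $\nabla^2\beta$ has trace $n$ and annihilates $\nabla\beta$, it equals $g^+-d\beta^2$. The gradient flow of $\beta$ thus identifies $X$ with $(\mr\times\Sigma,\,d\beta^2+e^{2\beta}g_\Sigma)$, where $\Sigma$ is complete.

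The sectional curvatures $e^{-2\beta}K_\Sigma-1$ are bounded, so $\Sigma$ is flat. A noncontractible loop in $\Sigma$, pushed toward $\beta=-\infty$, would give noncontractible loops of arbitrarily small $\bg$-length in the compact manifold $\ox$. Hence $\Sigma=\mr^n$ and $X=\mh^{n+1}$.
\end{proof}

\section{Existence results under a lower Ricci bound}\label{sec-ric}
\subsection{An energy identity}
Assume $\mathrm{Ric}[g^+]\ge-ng^+$ and put $U_o=\rho^{-a}\Phi(r)$.

\begin{lemma}\label{lem-id}
We have $U_o\in\cH\cap C(\ox)$, $|\nabla U_o|_{\bg}\le C_o(1+\rho^{-m})$ and $U_o=e^{-a\xi}$ on $M$. Moreover,
\begin{equation}\label{eq-vol}
\int_MU_o^q\,dv_{\hh}\le\omega.
\end{equation}
If $0\le V\in\cH\cap C(\ox)$ is locally Lipschitz in $X$, then
\begin{equation}\label{eq-id}
I(U_o,V)=b\int_Me^{-s\xi}V\,dv_{\hh}-\int_X\rho^aV|\Phi'(r)|\,d\mu_o.
\end{equation}
\end{lemma}
\begin{proof}
Write $U_o=e^{-a\xi}\phi(\rho e^{-\xi})$. By \eqref{eq-phi} and Lemma \ref{lem-dist} (1), its tangential derivatives are bounded and
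\begin{equation}\label{eq-neu}
\rho^m\pa_\rho U_o=-be^{-s\xi}+O(\rho^{2-2\ga}).
\end{equation}
The first assertions follow.

The ball $\{r<R\}=\{\rho>e^{\xi-R}\}$ has volume $\frac1ne^{nR}(\int_Me^{-n\xi}+o(1))$ as $R\to\infty$. In $\mh^{n+1}$ the corresponding volume is $\frac1ne^{nR}(\omega+o(1))$. So Bishop's inequality gives \eqref{eq-vol}.

Since $|\nabla r|=1$ almost everywhere, the equation of $\Phi$ gives $(-\Delta_{g^+}-as)\Phi(r)=\Phi'(r)\mu_o$. Let $\eta_\delta=\min\{1,(\rho/\delta-1)_+\}$. By \eqref{eq-int},
\[I(U_o,\eta_\delta V)=-\int_X\eta_\delta\rho^aV|\Phi'(r)|\,d\mu_o.\]
On the left, the term containing $\nabla\eta_\delta$ is $\delta^{-1}\int_{\{\delta<\rho<2\delta\}}V\rho^m\pa_\rho U_o\,dv_{\bg}$. By \eqref{eq-neu} it tends to $-b\int_Me^{-s\xi}V$ as $\delta\to0$. The other terms tend to $I(U_o,V)$. Monotone convergence on the right gives \eqref{eq-id}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-ric} and Corollary \ref{cor}}
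We claim that there is $c_0>0$ such that, for all $y\in M$ and all small $\ep$,
\begin{equation}\label{eq-gain}
\int_X\Phi(r)|\Phi'(r)|\,d\mu_o\ge c_0\ep^{2a}.
\end{equation}
Otherwise, $\ep_j^{-2a}$ times the left side tends to zero along a sequence as in Lemma \ref{lem-rig}. By \eqref{eq-phi}, $\ep_j^{-2a}\Phi(r_j)|\Phi'(r_j)|\to ae^{-2a\beta}$ locally uniformly. Hence $\mu_\infty=0$ and $X=\mh^{n+1}$, which is excluded.

Let $L$ be the left side of \eqref{eq-flat}. Since $2a<n$, the function $|\bx|^{2a}p_1^n$ is integrable on $\mr^n$. Thus Lemma \ref{lem-dist} (2) yields
\[\int_M(1-f)U_o^q\le(C_1L+o(1))\ep^{2a},\]
where $C_1$ is independent of $f$ and $y$. Put $c_*=c_0/(bC_1)$ and $J=\int_MfU_o^q$. If $L<c_*$ and $\ep$ is small, then \eqref{eq-id} with $V=U_o$ and \eqref{eq-gain} give
\[0<I(U_o)\le b\int_MU_o^q-c_0\ep^{2a}<bJ.\]
By \eqref{eq-vol}, $0<J\le\omega$. Hence $bJ\le b\omega^{1-2/q}J^{2/q}=\cS J^{2/q}$. So $\Theta(f)<\cS$, and Proposition \ref{prop-kim} (2) proves the theorem.

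The choice $f=1$ gives the strict inequality in Corollary \ref{cor} (1), which is trivial if $\Lambda^\ga\le0$. The strict inequality implies attainment by \cite[Theorem 1.4]{GQ}. In (2) we have $n-2\ga<2$, so $L=0$ for every smooth $f$. Necessity follows on multiplying \eqref{eq-main} by $u$ and integrating. \qed

\section{The positive mass theorem}\label{sec-mass}
\subsection{The Green's function}
Assume \eqref{eq-pos} and $H=0$. Let $y$ be a flat point, with coordinates $x=(\bx,\rho)$ centered at $y$. The Green's function $G=G(\cdot,y)$ is the unique distributional solution of $\kappa I(G,\cdot)=\delta_y$ \cite[Proposition 1.5]{KMW}. We need the following form of its expansion.

\begin{lemma}\label{lem-green}
For small $r_1$ we have $G=g_{n,\ga}\chi_{r_1}|x|^{-2a}+Z$ with $Z\in\cH\cap C(\ox)$. The supremum of $|Z|$ is bounded uniformly for poles near $y$, and $G>0$ in $X$. If $V\in\cH\cap C(\ox)$ and $|\nabla V|\le C(1+\rho^{-m})$, then
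\begin{equation}\label{eq-rep}
V(y)=\kappa\lim_{j\to\infty}I(V,\min\{G,j\}).
\end{equation}
\end{lemma}
\begin{proof}
Put $G_0=g_{n,\ga}\chi_{r_1}|x|^{-2a}$. The function $|x|^{-2a}$ solves the Euclidean equation and $h_\rho=\hh+O(\rho^n)$. Therefore
\[-\mathrm{div}_{\bg}(\rho^m\nabla G_0)+EG_0=\rho^mF,\qquad|F|\le C|x|^{n-2-2a}=C|x|^{2\ga-2}.\]
Since $(n+2)(1-\ga)<n+1+m$, we have $F\in L^{(n+2)/2}(\rho^m)$. Let $Z\in\cH$ solve $I(Z,V)=-\int\rho^mFV$ for all $V\in\cH$. Proposition \ref{prop-kim} (1) and (3) give its existence, its continuity and the uniform bound.

Away from $y$, $\rho^m\pa_\rho G_0$ vanishes on $M$. For $V$ as in the statement, the integral $I(V,G_0)$ converges absolutely. Integrating by parts outside a small half-ball gives $I(V,G_0)=\int\rho^mFV+\kappa^{-1}V(y)$. Thus $G=G_0+Z$, and \eqref{eq-rep} follows by dominated convergence. The negative part $G_-$ belongs to $\cH$ and vanishes near $y$, so $I(G_-)=-I(G,G_-)=0$. Hence $G\ge0$, and $G>0$ in $X$ by the strong maximum principle.
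\end{proof}

Since $d_{\bg}(x,y)=|x|(1+O(|x|^n))$ and $n>2a$, the expansion \eqref{eq-green} holds with $A=Z(y)$.

\subsection{Proof of Theorem \ref{thm-mass}}
Let $o=(y,\ep)$, so that $U_o(y)=\ep^{-a}$. Take $V=\min\{G,j\}$ in \eqref{eq-id} and let $j\to\infty$. By \eqref{eq-rep},
\begin{equation}\label{eq-key}
\int_X\rho^aG\,|\Phi'(r)|\,d\mu_o=b\int_Me^{-s\xi}G\,dv_{\hh}-\kappa^{-1}\ep^{-a}.
\end{equation}
Fix a small $\delta>0$. Lemma \ref{lem-dist} (2), (3) and the bound $0\le G\le C|z|^{-2a}$ near $y$ give
\[\int_Me^{-s\xi}G\le\int_{|z|<\delta}p_\ep^s\big(g_{n,\ga}|z|^{-2a}+Z\big)dz+C\ep^s\int_{|z|<\delta}\frac{dz}{(\ep+|z|)^{2\ga}|z|^{n-2\ga}}+C\ep^s.\]
The last two terms are $O(\ep^s|\log\ep|)=o(\ep^a)$. By \eqref{eq-bubble},
\[b\,g_{n,\ga}\int_{\mr^n}p_\ep^s|z|^{-2a}dz=\kappa^{-1}p_\ep(0)^a=\kappa^{-1}\ep^{-a}.\]
Since $2s>n$ and $Z$ is continuous, $\int_{|z|<\delta}p_\ep^sZ=\ep^a(A\int_{\mr^n}p_1^s+o(1))$. We divide \eqref{eq-key} by $\ep^a$ and pass to the limit along a sequence from Lemma \ref{lem-rig}. As $\ep^{-a}|\Phi'(r)|\to ae^{-a\beta}$ locally uniformly, we obtain
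\begin{equation}\label{eq-mass}
A\cdot b\int_{\mr^n}p_1^s\,dz\ \ge\ a\int_X\rho^aG\,e^{-a\beta}\,d\mu_\infty\ \ge\ 0.
\end{equation}
If $A=0$, then $\mu_\infty=0$, and so $X=\mh^{n+1}$.

Conversely, let $X=\mh^{n+1}$, and let $\sigma$ be the conformal map from our flat coordinates to stereographic ones. By conformal covariance,
\[G(z,y)=g_{n,\ga}\left(\frac{|\sigma'(z)||\sigma'(0)|}{|\sigma(z)-\sigma(0)|^2}\right)^a\qquad\text{for }z\in M\text{ near }y.\]
If $n\ge3$, then $\sigma$ is a M\"obius map and the quotient equals $|z|^{-2}$. If $n=2$, we may take $\sigma$ holomorphic. The quotient is then $|z|^{-2}(1+O(|z|^2))$, and $2a<2$. In both cases $A=0$. \qed

\section{Non-umbilic conformal infinities}\label{sec-nu}
\subsection{The optimal constant and an energy expansion}
In this section $a>1$, and \eqref{eq-pos} and \eqref{eq-decay} hold. Both $\Theta(f)$ and, at a critical point of $f$, the quotient $\Delta f/\|\II\|^2$ are independent of the representative $\hh$. So we may use conformal normal coordinates at $y$, in which $\det\hh=1$ and $R_{ij}[\hh](y)=0$ \cite{Gu}. Let $\Pi=\II(y)$. By \cite[Lemmas 2.3 and 2.6]{Kim}, we have $H=0$ and
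\begin{equation}\label{eq-metric}
\begin{aligned}
\bg^{ij}&=\delta_{ij}+2\Pi_{ij}t+\tfrac13R_{ikjl}x_kx_l+T_{ijk}x_kt+T'_{ij}t^2+O(|x|^3),\\
\sqrt{|\bg|}&=1+\frac{|\Pi|^2t^2}{4(n-1)}+O(t^2|x|),\qquad E=-t^m\Big(\frac{a|\Pi|^2}{2(n-1)}+O(|x|)\Big).
\end{aligned}
\end{equation}
Repeated indices are summed from $1$ to $n$. Comparing the two lines gives $T_{iik}=0$ and $T'_{ii}=\frac{4n-5}{2(n-1)}|\Pi|^2$.

By \eqref{eq-tail}, $\int t^m(|x|^2|\nabla W|^2+W^2)<\infty$. We may therefore define
\[\cB=\frac{4n-5}{2n(n-1)}\int t^{m+2}|\nabla_{\bx}W|^2+\frac1{4(n-1)}\int t^{m+2}|\nabla W|^2-\frac a{2(n-1)}\int t^mW^2\]
and the bounded functional $\ell(\Psi)=4\int t^{m+1}\Pi_{ij}\pa_iW\pa_j\Psi$ on $\dot\cH$. By \eqref{eq-gap}, $\cQ+\ell$ has a unique minimizer $\Psi_*$ in $\cT^\perp$. The minimum is an $O(n)$-invariant quadratic form in the trace-free tensor $\Pi$. Hence it equals $-\cN|\Pi|^2$, where $\cN$ depends only on $n$ and $\ga$. We set
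\begin{equation}\label{eq-cstar}
c^*_{n,\ga}=\frac{n(n-2)}{ab\omega}\,(\cN-\cB).
\end{equation}
The inequalities for $c^*_{n,\ga}$ in Theorem \ref{thm-nu} are proved in Appendix \ref{sec-app}.

Fix a small $r_1>0$. For $V,V'\in\dot\cH$ put
\[\cP(V,V')=\int_{|x|<2r_1}\Big[t^m\big(\sqrt{|\bg|}\langle\nabla V,\nabla V'\rangle_{\bg}-\nabla V\cdot\nabla V'\big)+E\sqrt{|\bg|}\,VV'\Big]dx.\]
Then $I(V)=\|V\|^2+\cP(V,V)$ whenever $V$ is supported in $\{|x|\le2r_1\}$.

\begin{lemma}\label{lem-exp}
Let $|1-\tilde f|\le C\min\{1,|\bx|^2\}$ on $\mr^n$, and let $V=(W+\Psi)_{z,\ep}$ with $\Psi\in\cT^\perp$. As $\sigma:=\ep+|z|+\|\Psi\|\to0$,
\begin{multline}\label{eq-exp}
\|V\|^2+\cP(V,V)-\cS\Big(\int_{\mr^n}\tilde f|V|^q\Big)^{2/q}\\
=\cQ(\Psi-\ep\Psi_*)-(\cN-\cB)|\Pi|^2\ep^2+\frac{2b}q\int_{\mr^n}(1-\tilde f)w_{z,\ep}^q+O(r_1\sigma^2)+o(\sigma^2).
\end{multline}
The constant in $O(r_1\sigma^2)$ is independent of $r_1$ and $\tilde f$.
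\end{lemma}
\begin{proof}
Write $W'=W_{z,\ep}$ and $\Psi'=\Psi_{z,\ep}$. We have $\|V\|^2=b\omega+\|\Psi\|^2$. Scaling and Hardy's inequality give
\[\int t^m\big(|x|^2|\nabla W'|^2+W'^2\big)\le C\sigma^2,\qquad\int_{|x|<2r_1}t^m\Psi'^2\le Cr_1^2\sigma^2.\]
Together with \eqref{eq-metric} and \eqref{eq-tail}, these imply
\[\cP(\Psi',\Psi')=O(r_1\sigma^2),\qquad2\cP(W',\Psi')=\ep\ell(\Psi)+O(r_1\sigma^2)+o(\sigma^2).\]

In $\cP(W',W')$ we may integrate over $\{|x-z|<r_1\}$, at a cost of $O(\ep^{2a})=o(\sigma^2)$. The remainders in \eqref{eq-metric} contribute $O(r_1\sigma^2)$. Since $W'$ is radial in $\bx-z$, the terms containing $\Pi_{ij}t$, $R_{ikjl}$ and $T_{ijk}$ integrate to multiples of $\Pi_{ii}$, $R_{kl}z_kz_l$ and $T_{iik}z_k$. All three vanish. The remaining terms give $\cB|\Pi|^2\ep^2+o(\ep^2)$.

On the boundary we use $\int w^{q-1}\Psi=0$ and $\int|1-\tilde f|w_{z,\ep}^q=O(\sigma^2)$. By H\"older's inequality and $q>2$,
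\[\int|1-\tilde f|\big(w_{z,\ep}^{q-1}|\Psi'|+w_{z,\ep}^{q-2}\Psi'^2\big)\le C\big(\sigma^{1+2(q-1)/q}+\sigma^{2+2(q-2)/q}\big)=o(\sigma^2).\]
Taylor's formula therefore gives
\[\int\tilde f|V|^q=\omega-\int(1-\tilde f)w_{z,\ep}^q+\frac{q(q-1)}2\int w^{q-2}\Psi^2+o(\sigma^2).\]
To conclude, use $\cS\omega^{2/q}=b\omega$ and $\cQ(\Psi)+\ep\ell(\Psi)=\cQ(\Psi-\ep\Psi_*)-\cN|\Pi|^2\ep^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-nu}}
\textsc{Part (1).} Let $\tilde f=f$ for $|\bx|<2r_1$ and $\tilde f=0$ elsewhere. Since $\int|\bx|^2w^q=\frac{n}{n-2}\omega$,
\[\frac{2b}q\int(1-\tilde f)w_{0,\ep}^q=\frac{ab\omega}{n(n-2)}\big(-\Delta f(y)\big)\ep^2+o(\ep^2).\]
Choose a compactly supported $\Psi_0\in\cT^\perp$ close to $\Psi_*$, and take $z=0$ and $\Psi=\ep\Psi_0$. By the hypothesis and \eqref{eq-cstar}, the right side of \eqref{eq-exp} is at most $-c\ep^2$ if first $r_1$ and then $\ep$ is small. By \eqref{eq-tail}, replacing $V$ with $\chi_{r_1}V$ changes the left side by $O(\ep^{2a})=o(\ep^2)$. Thus $\Theta(f)<\cS$, and Proposition \ref{prop-kim} (2) applies.

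\medskip\noindent\textsc{Part (2).} Given $c>c^*_{n,\ga}$, put
\[\tilde f=\Big(1-\frac{c|\Pi|^2}{2n}|\bx|^2\Big)_+,\qquad f_\delta=\chi_\delta\tilde f.\]
For small $\delta$, the function $f_\delta$ is smooth on $M$ and has the required Laplacian at $y$. For this $\tilde f$, the main terms on the right of \eqref{eq-exp} are
\[\cQ(\Psi-\ep\Psi_*)+\frac{ab\omega|\Pi|^2}{n}\Big(\frac{c-c^*_{n,\ga}}{n-2}\,\ep^2+\frac cn|z|^2\Big).\]
By \eqref{eq-gap}, we can fix $r_1$ and $c'>0$ so that the right side of \eqref{eq-exp} is at least $c'\sigma^2$ for small $\sigma$.

Suppose that minimizers $U=U_\delta\ge0$ exist along a sequence $\delta\to0$. Normalize them by $\int f_\delta U^q=\omega$. Then $I(U)\le b\omega$, and
\begin{equation}\label{eq-EL}
I(U,V)=\theta\int_Mf_\delta U^{q-1}V\quad\text{for }V\in\cH,\qquad\theta=I(U)/\omega\le b.
\end{equation}
H\"older's inequality gives $\int f_\delta U^{q-1}\to0$. Hence $U\to0$ weakly in $\cH$ and strongly in $L^2(\rho^m)$. For smooth $\eta$ we have
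\[I(\eta U)=I(U,\eta^2U)+\int_X\rho^m|\nabla\eta|^2U^2dv_{\bg}.\]
If $\eta$ vanishes near $y$, this shows that $\eta U\to0$ in $\cH$. If $\eta=\chi_{r_1}$, it shows that
\begin{equation}\label{eq-cut}
I(\chi_{r_1}U)\le b\omega+e^2,\qquad e^2:=\int_X\rho^m|\nabla\chi_{r_1}|^2U^2dv_{\bg}\to0.
\end{equation}
As the energy concentrates at $y$, we get $\|\chi_{r_1}U\|^2\le b\omega+o(1)$. Also $\int_{|\bx|<2\delta}U^q\ge\omega$. Taking a nearest point in \eqref{eq-stab}, we can therefore write
\[\chi_{r_1}U=\alpha(W+\Psi)_{z,\ep},\qquad\Psi\in\cT^\perp,\quad\alpha\to1,\quad\sigma\to0.\]

It remains to estimate $e$. Let $Y\in\cH$ solve $I(Y,V)=\int\rho^m|\nabla\chi_{r_1}|^2UV$ for all $V$. Then $\|Y\|_{\cH}\le Ce$, and Proposition \ref{prop-kim} (3) gives $|Y|\le Ce$ on $\{|x|\le r_1/2\}$. By \eqref{eq-EL}, $e^2=I(U,Y)\le Ce\int f_\delta U^{q-1}$. Hence
\[e\le C\big(\ep^a+\|\Psi\|^{q-1}\big)=o(\sigma).\]
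By \eqref{eq-cut} and $\tilde f\ge f_\delta$, the left side of \eqref{eq-exp} for $V=\chi_{r_1}U/\alpha$ is at most $e^2/\alpha^2=o(\sigma^2)$. This contradicts the lower bound $c'\sigma^2$. \qed

\section{Non-existence of minimizers}\label{sec-non}
\subsection{Proof of Theorem \ref{thm-non} (1)}
By Lemma \ref{lem-green}, there is $K>0$ such that, for distinct $x,z\in M$ near $y=0$,
\[G(x,z)\le g_{n,\ga}|x-z|^{-2a}\big(1+C|x-z|^{2a}\big)<g_{n,\ga}|x-z|^{-2a}e^{K(|x|^{2a}+|z|^{2a})/q}.\]
Take $f=\chi_\delta(1-K|\bx|^{2k})$ with $\delta$ small. Since $k\le a$, we have $0\le f\le e^{-K|\bx|^{2a}}$.

Suppose that $U\ge0$ attains $\Theta(f)$, with $\int fU^q=1$. By \eqref{eq-rep} and Proposition \ref{prop-kim} (4), $U(z)=\kappa\Theta(f)\int_MG(\cdot,z)fU^{q-1}$ near $y$. The function $F=(f^{1/q}U)^{q-1}$ has norm one in $L^{q/(q-1)}(\mr^n)$. Multiplying by $fU^{q-1}$ and integrating, we find
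\[1<\kappa\Theta(f)\,g_{n,\ga}\iint\frac{F(x)F(z)}{|x-z|^{2a}}\,dx\,dz\le\frac{\Theta(f)}{\cS}.\]
The last step is the sharp Hardy-Littlewood-Sobolev inequality \cite{Li}. This contradicts $\Theta(f)\le\cS$. \qed

\subsection{Proof of Theorem \ref{thm-non} (2)}
Put $\nu=\frac{n-1}2$ and $\vartheta=\ga^2-\frac14>0$. If $R[g^+]=-n(n+1)$, then
\begin{equation}\label{eq-conf}
-\Delta_{g^+}-as=\Big(-\Delta_{g^+}+\frac{n-1}{4n}R[g^+]\Big)+\vartheta,
\end{equation}
and the operator in parentheses is the conformal Laplacian. We shall attach two thin handles to $\mh^{n+1}$. They enlarge the metric, which raises the energy through the term $\vartheta$. The handles also lower the energy, but by less if their ends are suitably placed.

\medskip\noindent\textsc{Step 1: The manifold.}
Take points $x_1,\dots,x_4$ on a geodesic of $(\mh^{n+1},g_{\mh})$, at arclength $D,2D,3D,4D$, where $D\ge10$. Let $B_i=B(x_i,1)$ and $\Omega=\mh^{n+1}\setminus\bigcup B_i$. On $B_i\setminus\{x_i\}=(0,\infty)\times\ms^n$ we have
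\[g_{\mh}=\Upsilon(\tau)(d\tau^2+g_{\ms^n}),\qquad\Upsilon(\tau)=\sinh^{-2}(\tau+\tau_0),\qquad\sinh\tau_0=1/\sinh1.\]
For $T\ge4$, join $\pa B_1$ to $\pa B_3$, and $\pa B_2$ to $\pa B_4$, by two cylinders $[0,T]\times\ms^n$. This gives a manifold $X_T\supset\Omega$ which is not simply connected. It carries a smooth conformal structure, equal to that of the ball near $M=\ms^n$.

By \cite{LN,ACF}, this conformal class contains a unique complete metric $g_T$ with $R[g_T]=-n(n+1)$. Its compactified conformal factor is polyhomogeneous. The terms of order at most $\rho^n$ and the coefficient of $\rho^{n+1}\log\rho$ are locally determined, and the factor is smooth if that coefficient vanishes. Comparing with $g_{\mh}$, we get $g_T=\psi^{2/\nu}g_{\mh}$ on $\Omega$, where $\psi=1+O(\rho^{n+1})$ is smooth up to $M$. The defining functions of $g_T$ and $g_{\mh}$ for the round metric satisfy $\rho_T=\rho(1+O(\rho^{n+1}))$.

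\medskip\noindent\textsc{Step 2: Lower bounds for $g_T$.}
Let $g_0$ equal $g_{\mh}$ on $\Omega$ and $\overline\Upsilon(d\tau^2+g_{\ms^n})$ on the cylinders, where $\overline\Upsilon(\tau)=\max\{\Upsilon(\tau),\Upsilon(T-\tau)\}$. Relative to any local hyperbolic metric in the conformal class, the conformal factor of $g_T$ solves
\begin{equation}\label{eq-LN}
\Delta\psi=\tfrac{n^2-1}4\big(\psi^{1+2/\nu}-\psi\big).
\end{equation}
So it has no local minimum below $1$. At each point, $g_0$ is touched from below by such a hyperbolic metric, and $g_T/g_0\to1$ at infinity. Hence $g_T\ge g_0$.

Regard the cylinder attached at $\pa B_i$ as the part $\{\tau\le T\}$ of $B_i$, and extend $\psi$ accordingly. Then $\psi\ge1$. On the sphere $\{\tau=\frac T2+1\}$, whose hyperbolic radius is comparable to $e^{-T/2}$, the bound $g_T\ge g_0$ gives $\psi\ge e^{2\nu}>2$. Wherever $\psi\le2$, \eqref{eq-LN} gives $(-\Delta+C_n)(\psi-1)\ge0$. By the maximum principle, outside that sphere $\psi-1$ dominates the Dirichlet Green's function of $-\Delta+C_n$ on $B(x_i,3)$ with pole $x_i$, normalized to equal $1$ on the sphere. Consequently,
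\begin{equation}\label{eq-shell}
\psi^{2/\nu}-1\ge c_ne^{-\nu T}\qquad\text{on }\Sigma_i:=B(x_i,2)\setminus B_i.
\end{equation}

\medskip\noindent\textsc{Step 3: Comparison of energies.}
Let $I_T$ and $I_{\mh}$ be the energies of $X_T$ and $\mh^{n+1}$. Given $U\in C^\infty(\ox_T)$, regard $u=\rho_T^aU$ as a density for the conformal Laplacian. It is represented by $v=\psi u$ in the metric $g_{\mh}$ on $\Omega$, and by a function $v_c$ in the product metric on the cylinders. Let $v_i$ be the value of $v_c$ on $\pa B_i$. Write
\[\mathcal E_\Upsilon(h)=\int\big(|\nabla h|^2+(\nu^2+\vartheta\Upsilon)h^2\big)d\tau\,dv_{\ms^n},\]
and let $\mathcal E_i$ be its minimum on $[0,\infty)\times\ms^n$ with boundary value $v_i$. The minimizers extend $v$ to all of $\mh^{n+1}$.

Integration by parts shows that, in either manifold,
\[I(U)=\lim_{\delta\to0}\Big[\int_{\rho>\delta}(|\nabla u|^2-as\,u^2)dv_{g^+}+a\int_{\rho=\delta}u^2d\sigma_{g^+}\Big],\qquad u=\rho^aU.\]
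We apply \eqref{eq-conf} and conformal covariance to both energies. The boundary terms on $\pa B_i$ are the same. Those at infinity differ by $O(\delta^{n+1-2\ga})$, by Step 1. Since $g_T\ge g_0$, we obtain
\begin{equation}\label{eq-diff}
I_T(U)-I_{\mh}(\rho^{-a}v)\ge\vartheta\int_\Omega(\psi^{2/\nu}-1)v^2dv_{g_{\mh}}+\sum_{\text{cylinders}}\mathcal E_{\overline\Upsilon}(v_c)-\sum_{i=1}^4\mathcal E_i.
\end{equation}

On the cylinder from $\pa B_i$ to $\pa B_j$, the minimizer of $\mathcal E_{\overline\Upsilon}$ with data $(v_i,v_j)$ is $h_i+h_j$, where $h_i$ and $h_j$ are the minimizers with data $(v_i,0)$ and $(0,v_j)$. Extension by zero shows that $\mathcal E_{\overline\Upsilon}(h_i)\ge\mathcal E_i$, and likewise for $j$. On spherical harmonics of degree $l$, the profile of $h_i$ solves
\[h''=\big((l+\nu)^2+\vartheta\overline\Upsilon\big)h,\qquad h(0)=1,\quad h(T)=0.\]
Comparison with the case $\vartheta=0$ gives $|h'(T)|\le(l+\nu)/\sinh((l+\nu)T)\le Ce^{-\nu T}$. So the cross term between $h_i$ and $h_j$ is at most $Ce^{-\nu T}\|v_i\|_{L^2}\|v_j\|_{L^2}$ in absolute value. With \eqref{eq-shell} and \eqref{eq-diff}, this yields
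\begin{equation}\label{eq-K}
\begin{gathered}
I_T(U)\ge I_{\mh}(\rho^{-a}v)+e^{-\nu T}\mathcal K(v),\\
\mathcal K(v):=c_1\sum_{i=1}^4\|v\|_{L^2(\Sigma_i)}^2-C_1\sum_{i=1}^2\|v\|_{L^2(\pa B_i)}\|v\|_{L^2(\pa B_{i+2})}.
\end{gathered}
\end{equation}
The constants $c_1,C_1>0$ depend only on $n$ and $\ga$. By density, \eqref{eq-K} holds for all $U\in\cH$. Note that $U$ and $\rho^{-a}v$ have the same trace on $M$.

\medskip\noindent\textsc{Step 4: Conclusion.}
For $o\in\mh^{n+1}$ put $\Phi_o=\Phi(d(o,\cdot))$ and $d_i=d(o,x_i)$. On $B(x_i,2)$, the function $\Phi_o$ is comparable to $e^{-ad_i}$. Suppose that $o$ has distance $d_0$ from our geodesic and projects to arclength $\varsigma$. Then $\cosh d_i=\cosh d_0\cosh(\varsigma-iD)$, so $d_i=d_0+|\varsigma-iD|+O(1)$. For $i=1,2$ and every real $\varsigma$,
\[|\varsigma-iD|+|\varsigma-(i+2)D|\ge2\min_{1\le j\le4}|\varsigma-jD|+D.\]
Thus $\mathcal K(\Phi_o)\ge(c-Ce^{-aD})\max_je^{-2ad_j}$, with constants independent of $o$ and $D$. Fix $D$ so that $Ce^{-aD}\le c/2$.

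By \eqref{eq-stab}, transferred to the ball model, we can write $v=\alpha\Phi_o+v'$ with
\[I_{\mh}(\rho^{-a}v)-\cS\|U\|_{L^q(M)}^2\ge c_2N_1^2,\qquad N_1^2:=I_{\mh}(\rho^{-a}v').\]
Put $N_0=|\alpha|\max_je^{-ad_j}$. The norms of $v'$ occurring in $\mathcal K$ are at most $CN_1$. So Young's inequality gives $\mathcal K(v)\ge c_3N_0^2-C_3N_1^2$, with constants independent of $T$. If $T$ is large, \eqref{eq-K} shows that for all $U\in\cH$,
\begin{equation}\label{eq-strict}
I_T(U)-\cS\|U\|_{L^q(M)}^2\ge\tfrac12c_2N_1^2+c_3e^{-\nu T}N_0^2.
\end{equation}
The right side is positive unless $U=0$ on $\Omega$.

In particular $\lambda_1(-\Delta_{g_T})\ge as$. The essential spectrum starts at $n^2/4>as$. So equality would give a positive $L^2$-eigenfunction $u$ with $\rho_T^{-a}u\in\cH$ and $I_T(\rho_T^{-a}u)=0$, contrary to \eqref{eq-strict}. Hence \eqref{eq-pos} holds. Finally, if $\max f=1$ and $\int f|U|^q=1$, then \eqref{eq-strict} gives $I_T(U)>\cS$. By Proposition \ref{prop-kim} (2), $\Theta(f)=\cS$, and this value is not attained. \qed

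\appendix
\section{Lower bounds for the optimal constant}\label{sec-app}
The Fourier transform of $W$ in $\bx$ is $\hat w(\zeta)\varphi(|\zeta|t)$. Here $\varphi$ is the multiple of $\tau^\ga K_\ga(\tau)$ with $\varphi(0)=1$, and it solves $\varphi''+\frac m\tau\varphi'=\varphi$. Write
\[\langle h\rangle=\frac{\int_0^\infty\tau^mh\,d\tau}{\int_0^\infty\tau^m\varphi^2d\tau},\qquad k_j=\langle\tau^j\varphi^2\rangle,\qquad\mathcal J=\int t^mW^2.\]
The classical formula
\[\int_0^\infty\tau^{l-1}K_\ga^2\,d\tau=\frac{2^{l-3}}{\Gamma(l)}\,\Gamma(\tfrac l2)^2\,\Gamma(\tfrac l2+\ga)\,\Gamma(\tfrac l2-\ga)\]
and the product expansion of $\Gamma$ give
\[k_2=\tfrac23(1-\ga^2),\qquad k_1=\frac{\pi^2}{16}\prod_{j\ge1}\frac{1-\ga^2/j^2}{1-\ga^2/(j+\frac12)^2}\ge\tfrac35(1-\ga^2).\]
Integration by parts gives
\[\langle\varphi^2+\varphi'^2\rangle=\frac1\ga,\qquad\langle\tau^2(\varphi^2+\varphi'^2)\rangle=2-2\ga,\qquad-\langle\tau^{j+1}\varphi\varphi'\rangle=\frac{m+j+1}2\,k_j.\]
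By Plancherel's theorem,
\begin{equation}\label{eq-B}
\frac{\cB}{\mathcal J}=\frac{(4n-5)(1-\ga^2)}{3n(n-1)}-\frac{n-2}{4(n-1)}.
\end{equation}

For a profile $\psi$ of finite energy, let $\Psi[\psi]\in\dot\cH$ have Fourier transform $\Pi_{ij}\zeta_i\zeta_j|\zeta|^{-3}\hat w(\zeta)\psi(|\zeta|t)$. Its angular part is a spherical harmonic of degree two, so $\Psi[\psi]\in\cT^\perp$. The mean of $(\Pi_{ij}\zeta_i\zeta_j)^2$ on the unit sphere is $\frac{2|\Pi|^2}{n(n+2)}$. Therefore
\[\|\Psi[\psi]\|^2=\frac{2|\Pi|^2\mathcal J}{n(n+2)}\langle\psi^2+\psi'^2\rangle,\qquad\ell(\Psi[\psi])=\frac{8|\Pi|^2\mathcal J}{n(n+2)}\langle\tau\varphi\psi\rangle.\]
The function $\Psi[\varphi]$ is the extension of its trace, so it is orthogonal to every function with zero trace. Let $0\ne\Psi\in\cT^\perp$ have zero trace. Using $\cQ\le\|\cdot\|^2$ and minimizing over the span of $\Psi$ and $\Psi[\varphi]$, we obtain
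\begin{equation}\label{eq-N}
\cN\ge\frac{\ell(\Psi)^2}{4|\Pi|^2\|\Psi\|^2}+\frac{8\ga k_1^2}{n(n+2)}\,\mathcal J.
\end{equation}

\medskip\noindent\textsc{The case $n\ge4$.}
The positive constant $c^1_{n,\ga}$ of \cite[Section 4.1]{Kim} comes from the best multiple of $\Psi=t\,\Pi_{ij}x_i\pa_jW$, which has zero trace. That is, it equals \eqref{eq-cstar} with $\cN$ replaced by
\[\frac{\ell(\Psi)^2}{4|\Pi|^2\|\Psi\|^2}=\frac{32(n-1)(1-\ga^2)^2\,\mathcal J}{3n\big(3n^2+n(2-8\ga^2)+4\ga^2-4\big)}.\]
The last term in \eqref{eq-N} is positive, so $c^*_{n,\ga}>c^1_{n,\ga}>0$.

\medskip\noindent\textsc{The case $n=3$, $\ga<\frac12$.}
Put $\psi_0=-\tau\varphi'$ and $\psi=(1+\tau)\psi_0$, so that $\psi(0)=0$. Since $-\psi_0''-\frac m\tau\psi_0'+\psi_0=2\varphi$, we have
\begin{align*}
N_1&:=\langle\tau\varphi\psi\rangle=(\tfrac32-\ga)k_1+(2-\ga)k_2,\\
N_2&:=\langle\psi^2+\psi'^2\rangle=\langle\psi_0^2+2(1+\tau)^2\varphi\psi_0\rangle=4-4\ga+(3-2\ga)(2k_1+k_2).
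\end{align*}
As $N_2-2N_1=4-4\ga-k_2>0$, the quotient $N_1^2/N_2$ increases with $k_1$. We may thus replace $k_1$ by $\frac35(1-\ga^2)$, and find
\begin{align*}
\frac{N_1^2/N_2+\ga k_1^2}{(1-\ga^2)^2}&\ge\frac{(67-38\ga)^2}{60(144-116\ga)}+\frac{9\ga}{25}\\
&=\frac12+\frac\ga6+\frac{845+292\ga+492\ga^2}{300(144-116\ga)}\ \ge\ \frac12+\frac{\ga^2}3.
\end{align*}
For $\ga\le\frac12$ we have $(1-\ga^2)^2(\frac12+\frac{\ga^2}3)\ge\frac12-\frac{17}{24}\ga^2$. Now \eqref{eq-N} with $\Psi=\Psi[\psi]$, together with \eqref{eq-B}, gives
\[\frac{\cN}{\mathcal J}\ge\frac4{15}-\frac{17}{45}\ga^2>\frac{19}{72}-\frac7{18}\ga^2=\frac{\cB}{\mathcal J}.\]
Hence $c^*_{3,\ga}>0$, and the proof of Theorem \ref{thm-nu} is complete.

\end{document}
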